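\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{property}[equation]{}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\def\<{\langle}
\def\>{\rangle}

\title{Products of partial subnormal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Sylow subgroup $S$ of an arbitrary locality meets a product of partial subnormal subgroups in the product of their intersections with $S$. This extends a formula in Henke's theorem on products of partial normal subgroups. The other assertions of that theorem fail for partial subnormal subgroups, and so does Wielandt's Join Theorem. However, we prove that a join theorem holds at each object of every locality.
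\end{abstract}

\maketitle

\section{Introduction}

\textbf{Keywords:} Localities; partial groups; subnormal subgroups.

\smallskip

\textbf{Subject classification:} 20N99, 20D20, 20D35

\bigskip

A locality $(\L,\Delta,S)$, as defined by Chermak \cite{Ch13,Ch22}, is a finite partial group $\L$ with a Sylow $p$-subgroup $S$, in which a set $\Delta$ of subgroups of $S$, the \emph{objects}, governs which products are defined. Extending a special case due to Chermak \cite[Theorem~5.1]{Ch22}, Henke \cite[Theorem~1]{He15} proved the following about any two partial normal subgroups $\M$ and $\N$ of $\L$; the notation is recalled below.
\begin{itemize}
\item[(I)] $\M\N=\N\M$ is a partial normal subgroup of $\L$.
\item[(II)] $(\M\N)\cap S=(\M\cap S)(\N\cap S)$.
\item[(III)] Each $g\in\M\N$ can be written as $g=mn$ with $m\in\M$, $n\in\N$ and $S_g=S_{(m,n)}$.
\end{itemize}
This theorem underlies the construction of products of normal subsystems of fusion systems \cite{CH}, and it was carried over to discrete localities in \cite{CG}. Products of $\N$ with certain partial subgroups of $N_\L(\N\cap S)$ are studied in \cite{GH,He23}. Subnormal factors have been treated in \emph{regular} localities. There, Henke showed that $\N\H$ is subnormal and satisfies (II) whenever $\H$ is subnormal in $N_\L(\N\cap S)$ \cite[Theorem~2]{He23}. She also showed that the join of partial subnormal subgroups $\H$ and $\K$ is subnormal and meets $S$ in $\<\H\cap S,\K\cap S\>$ \cite[Theorem~1]{HeW}. For finite groups, the last two statements are Wielandt's Join Theorem \cite{W39} and a lemma of Meierfrankenfeld \cite[Lemma~2.1]{HeW}. The proofs for regular localities use that their partial subnormal subgroups are localities in their own right. In an arbitrary locality, $\N\cap S$ need not contain any object, and so one cannot argue directly by induction along a subnormal series. In this paper we determine which of (I)--(III) survive for subnormal factors in arbitrary localities.

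\smallskip

Let $\Pi\colon\D\to\L$ be the product, where $\D$ is a subset of the set $\W(\L)$ of words in $\L$. For subsets $\X_i$ of $\L$, we write $\X_1\cdots\X_l$ for the set of all $x_1\cdots x_l:=\Pi(x_1,\dots,x_l)$ with $x_i\in\X_i$ and $(x_1,\dots,x_l)\in\D$. For a word $w$, the set $S_w$ consists of the elements of $S$ which can be conjugated successively by the letters of $w$ without leaving $S$. A partial subgroup $\H$ is \emph{subnormal} if there is a series $\H=\H_0\unlhd\H_1\unlhd\dots\unlhd\H_r=\L$ of partial subgroups. Our first theorem says that (II) needs no normality at all.

\begin{Th}\label{Main}
Let $(\L,\Delta,S)$ be a locality and let $\H_1,\dots,\H_l$ be partial subnormal subgroups of $\L$. Then
$$(\H_1\H_2\cdots\H_l)\cap S=(\H_1\cap S)(\H_2\cap S)\cdots(\H_l\cap S).$$
\end{Th}

The factors are not assumed to permute or to be normalized by $S$. As far as we know, the formula has not been recorded in this generality even for regular localities.

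Neither (I) nor (III) can be extended in this way. For every prime $p$, Example~\ref{Ex1} gives a partial normal subgroup $\N$ and a partial subnormal subgroup $\H$ such that $\N\H$ is not a partial subgroup and (III) fails. It also shows that the join of a partial normal and a partial subnormal subgroup need not be subnormal. In Example~\ref{Ex2}, two partial subnormal subgroups meet $S$ trivially, but their join does not. Thus regularity cannot simply be dropped from the theorems quoted above, and Theorem~\ref{Main} cannot be deduced from a formula for joins of partial subgroups.

\smallskip

These failures disappear if one works at one object at a time. Let $P\in\Delta$. We say that a word $w$ is \emph{defined via $P$} if $P\leq S_w$, and for $\X\subseteq\L$ we set
$$\X(P)=\{g\in\X\colon P\leq S_g\}.$$
If $\N\unlhd\L$, then $\N P$ contains a locality $(\N P)|_P$ with Sylow subgroup $(\N\cap S)P$, whose objects are the overgroups of the $\N$-conjugates of $P$; see \ref{Restrict}. This construction can be repeated.

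\begin{definition}
A subset $A$ of $\L$ is \emph{$P$-subnormal} in $\L$ if there are localities $\L=\L_0,\L_1,\dots,\L_k$, where $k\geq 1$, and subsets $\N_1\supseteq\dots\supseteq\N_k$ such that
$$\N_i\unlhd\L_{i-1},\qquad \L_i=(\N_iP)|_P\ \text{ (formed in $\L_{i-1}$)},\qquad A=\N_k(P).$$
We call $\N_1,\dots,\N_k$ a \emph{chain} for $A$ of length $k$. We call $A$ \emph{$p$-perfect} if there is no $P$-subnormal set $B\subsetneq A$ with $A\subseteq BS$.
\end{definition}

For subsets $A_i$ of $\L(P)$, let $\<A_1,\dots,A_l\>_P$ be the smallest subset of $\L(P)$ which contains all $A_i$ and is closed under products defined via $P$.

\begin{Th}\label{Join}
Let $(\L,\Delta,S)$ be a locality, let $P\in\Delta$, and let $A$ and $B$ be $P$-subnormal in $\L$. Set $J=\<A,B\>_P$.
\begin{itemize}
\item[(a)] $J$ is $P$-subnormal in $\L$, and $J\cap S=\<A\cap S,B\cap S\>$.
\item[(b)] If $A$ is $p$-perfect, then $J\cap S=(A\cap S)(B\cap S)$.
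\item[(c)] Suppose $A=\N(P)$ with $\N\unlhd\L$. Then $J=\{bn\colon b\in B,\ n\in\N,\ P\leq S_{(b,n)}\}$. If $B$ has a chain of length $k$, then so has $J$.
\end{itemize}
\end{Th}

For $k=1$, part (c) is Henke's theorem read at the object $P$, and we use that theorem in the proof. The link between Theorems~\ref{Main} and~\ref{Join} is the following result.

\begin{Th}\label{Link}
Let $\H$ be a partial subnormal subgroup of a locality $(\L,\Delta,S)$, and let $P\in\Delta$. Then $\H(P)=A(\H\cap S)$ for some $p$-perfect $P$-subnormal set $A\subseteq\H$.
\end{Th}

If the trivial subgroup is an object, then $\L$ is a finite group, and its $1$-subnormal sets are its subnormal subgroups. We claim nothing new in that case: Theorem~\ref{Join}(a) is then due to Wielandt and Meierfrankenfeld, and Theorems~\ref{Main} and~\ref{Join}(b) can be derived from Wielandt's work on permutability \cite{W57}. We use the group case of Theorem~\ref{Join}(a) only for groups with a normal Sylow $p$-subgroup. From the proof of \cite[Lemma~2.1]{HeW} we also borrow the device of enlarging one factor by a normal part of the other.

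\smallskip

Section~\ref{Localities} contains background and the two examples. In Section~\ref{Subnormal} we develop the properties of $P$-subnormal sets. Section~\ref{Lifting} shows how to descend from a larger object to a smaller one, which is what makes an induction possible. The theorems are proved in the last two sections.

\section{Localities and sublocalities}\label{Localities}

We use the definitions of partial groups and localities in \cite{Ch22}; a summary is given in \cite[Sections~2 and~3]{He15}. We write $c_g$ for the map $x\mapsto x^g=\Pi(g^{-1},x,g)$. The \emph{normal closure} of a subset is the smallest partial normal subgroup containing it.

\smallskip

\textbf{Throughout, $(\L,\Delta,S)$ is a locality with product $\Pi\colon\D\to\L$.}

\begin{property}[{\cite[Section~2]{Ch22}}]\label{Basic}
Let $w\in\W(\L)$, $g\in\L$ and $P\in\Delta$.
\begin{itemize}
\item[(a)] $S_w$ is a subgroup of $S$, and $w\in\D$ if and only if $S_w\in\Delta$. In this case $S_w\leq S_{\Pi(w)}$, and $c_{\Pi(w)}$ agrees on $S_w$ with the composite of the conjugations by the letters of $w$.
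\item[(b)] $c_g\colon S_g\to S_{g^{-1}}$ is an isomorphism, and $N_\L(P)$ is a group. If $g\in\L(P)$, then $P^g\in\Delta$, and $c_g\colon N_\L(P)\to N_\L(P^g)$ is an isomorphism.
\end{itemize}
\end{property}

Thus one may calculate as in a group, as long as all words involved are defined via a fixed object. We do so without comment. We also use that $S_{gs}=S_g$ for $g\in\L$ and $s\in S$, that $S$ acts on $\L$ by automorphisms, and that a partial subgroup containing $S$ is a locality with the same objects.

\begin{property}\label{Normal}
Let $\N\unlhd\L$ and $T=\N\cap S$.
\begin{itemize}
\item[(a)] $T$ is a maximal $p$-subgroup of $\N$, and $T^g=T$ whenever $T\leq S_g$.
\item[(b)] There is a homomorphism $g\mapsto\ov g$ with kernel $\N$ onto a locality $(\ov\L,\ov\Delta,\ov S)$. We have $\ov{\L(P)}=\ov\L(\ov P)$ for $P\in\Delta$. The partial normal subgroups of $\L$ containing $\N$ are the full preimages of the partial normal subgroups of $\ov\L$.
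\item[(c)] If $R\leq S$, then $\N R$ is the full preimage of $\ov R$. It is a partial subgroup with $\N R\cap S=TR$. Moreover, $R^nT=RT$ for all $n\in\N$ with $R\leq S_n$.
\item[(d)] Every $g\in\L$ can be written as $g=nf$ with $n\in\N$, $T\leq S_f$ and $S_g=S_{(n,f)}$.
\item[(e)] If $\K\unlhd N_\L(T)$, then $\N\K\unlhd\L$.
\end{itemize}
\end{property}

\begin{proof}
For (a)--(c) see \cite[Section~3]{He15}, in particular 3.2 and 3.7--3.11 there. Part (d) combines the Frattini Lemma and Stellmacher's Splitting Lemma \cite[3.11, 3.12]{Ch22}. Part (e) is contained in \cite[Theorem~1]{He23}.
\end{proof}

\begin{property}\label{Alperin}
Let $\N\unlhd\L$. Then $\L=\N S$ if and only if $\N$ contains all $p'$-elements of $N_\L(X)$ for all $X\in\Delta$.
\end{property}

\begin{proof}
If $\L=\N S$, then $\ov\L$ is a $p$-group, so these elements lie in the kernel. Conversely, if they lie in $\N$, then $N_\L(X)\subseteq\N S$ whenever $N_S(X)$ is a Sylow $p$-subgroup of $N_\L(X)$. By Alperin's Fusion Theorem for localities \cite{Mo}, every element of $\L$ is a product of elements of such normalizers. As $\N S$ is a partial subgroup, $\L=\N S$.
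\end{proof}

Our examples come from finite groups. Let $S$ be a Sylow $p$-subgroup of a finite group $G$, and let $\Delta$ be a non-empty set of subgroups of $S$ which is closed under taking overgroups and $G$-conjugates in $S$. Then $\L_\Delta(G)=\{g\in G\colon S\cap S^g\in\Delta\}$ is a locality, with the product of $G$ restricted to the words $w$ with $S_w\in\Delta$; see \cite[Example~2.2]{Ch22}. Every normal subgroup of $G$ meets it in a partial normal subgroup.

\begin{eg}\label{Ex1}
Choose primes $q\equiv 1\pmod p$ and $r\equiv 1\pmod{pq}$. Let
$$G=(V\rtimes S_1)\times\bigl(W\rtimes(Z\times S_2)\bigr)$$
be a product of two Frobenius groups, where $V=\<v\>$ and $Z=\<z\>$ have order $q$, $|W|=r$ and $|S_1|=|S_2|=p$. Set $S=S_1S_2$, $\Delta=\{S_1,S_2,S\}$ and $\L=\L_\Delta(G)$. Then $\L=G_1\cup G_2$ and $\D=\W(G_1)\cup\W(G_2)$, where $G_1=N_G(S_1)=WZS$ and $G_2=N_G(S_2)=VZS$. The sets
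$$V,\qquad \N=\L\cap VW=V\cup W,\qquad \M=\L\cap VWZ=VZ\cup WZ$$
are partial normal subgroups. Let $\H=\<vz\>$. As $\H\cap G_1=1$ and $\M\cap G_2=VZ$ is abelian, $\H\unlhd\M\unlhd\L$.

The set $\N\H=W\cup VZ$ contains $W$ and $Z$ but not $WZ$, so it is not a partial subgroup. The only way to write $z=nh$ with $n\in\N$ and $h\in\H$ is $z=v^{-1}(vz)$, and $S_{(v^{-1},vz)}=S_2\neq S=S_z$. Finally, $\<V,\H\>=V\H=VZ$ is not subnormal in $\L$, because $VZ\cap G_1=Z$ is not subnormal in $G_1$.
\end{eg}

\begin{eg}\label{Ex2}
Let $p=2$, let $E=PSL_2(11)$, and let $X\cong C_2\times C_2$ be a Sylow $2$-subgroup of $E$. For $1\neq t\in X$, the group $C_E(t)$ is dihedral of order $12$. Let $Z_t$ be its subgroup of order $3$, and let $\mathcal Z$ be the union of the three groups $Z_t$. Set $G=E\wr\<\tau\>$ with $\tau$ of order $2$, and $S=(X\times X)\<\tau\>$. Let $\Delta$ consist of the subgroups of $S$ which are not contained in $X\times X$, together with those which meet both $X\times 1$ and $1\times X$ non-trivially. Set
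$$\L=\L_\Delta(G),\qquad \M=\L\cap(E\times E),\qquad \H=\mathcal Z\times 1,\qquad \K=1\times\mathcal Z.$$
Let $1\neq z\in Z_t$ and $h=(z,1)$. Then $S_h=\<t\>\times X$, and every object inside $S_h$ contains $(t,1)$, which commutes with $h$. So a word in $\W(\H)\cap\D$ has all its letters in a single group $Z_t\times 1$, and $\H$ is a partial subgroup. If $g=(g_1,g_2)\in\M$ and $(g^{-1},h,g)\in\D$, then likewise $t^{g_1}\in X$, and $h^g\in Z_{t^{g_1}}\times 1$. Hence $\H\unlhd\M\unlhd\L$, and by symmetry $\K\unlhd\M$. Clearly $\H\cap S=\K\cap S=1$.

The product of $(z,1)$ and $(1,z)$ is defined via $\<t\>\times\<t\>$, and it lies in the group $N_\L(\<\tau\>)$. So $\<\H,\K\>$ contains $(y,y)$ for all $y$ in the subgroup $Y=\<\mathcal Z\>$ of $E$. The three groups $Z_t$ are distinct, and the subgroups of odd order of $E$ have order $1$, $3$, $5$, $11$ or $55$. Thus $|Y|$ is even. As $X$ normalizes $Y$, we get $X\cap Y\neq 1$, and so $\<\H,\K\>\cap S\neq 1$.
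\end{eg}

By a \emph{sublocality} of $\L$ we mean a locality $(\L',\Delta',S')$ such that $\L'\subseteq\L$, the inclusion is a homomorphism of partial groups, $\Delta'\subseteq\Delta$, $S'=\L'\cap S$, and $S'_g=S_g\cap S'$ for all $g\in\L'$. For $P\in\Delta'$, a word in $\L'$ is then defined via $P$ in $\L'$ if and only if it is defined via $P$ in $\L$. If $\N\unlhd\L$, then $\N\cap\L'\unlhd\L'$.

Let $\N\unlhd\L$, $T=\N\cap S$, $P\in\Delta$ and $P\leq R\leq S$. Let $\Delta'$ be the set of subgroups of $TR$ which contain $P^g$ for some $g\in(\N R)(P)$. We set
$$(\N R)|_P=\{g\in\N R\colon S_g\cap TR\in\Delta'\},$$
and restrict the product to the words which are defined via a member of $\Delta'$. For $\N=\L$ we write $\L|_P$. So $\L=\L|_P$ means that every object contains a conjugate of $P$.

\begin{property}\label{Restrict}
With this notation the following hold.
\begin{itemize}
\item[(a)] $\L'=(\N R)|_P$ is a sublocality with objects $\Delta'$ and Sylow subgroup $TR$. Moreover, $\L'(P)=\N(P)R$ and $\L'=\L'|_P$.
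\item[(b)] Let $\L'$ and $\L''$ be any sublocalities having $P$ as an object. If $\L'(P)\subseteq\L''$, then $\L'|_P$ is a sublocality of $\L''$. In particular, $\L'|_P$ is determined by $\L'(P)$.
\item[(c)] If $n\in\N(P)$, then $(\N P^n)|_{P^n}=(\N P)|_P$.
\item[(d)] If $f\in\L(PT)$, then $c_f$ is an isomorphism of localities $(\N P)|_P\to(\N P^f)|_{P^f}$.
\end{itemize}
\end{property}

\begin{proof}
(a) By \ref{Normal}(c), each $g\in\N R$ conjugates $S_g\cap TR$ into $TR$, and $\Delta'$ is closed under these conjugations and under overgroups in $TR$. So all axioms are inherited from $\L$, except possibly the maximality of $TR$. If $Y\geq TR$ is a $p$-subgroup of $\L'$, then $Y\cap\N=T$ by \ref{Normal}(a) and $\ov Y=\ov R$, whence $Y=TR$. The other assertions are immediate.

(b) Let $g\in\L'|_P$. Then $P^a\leq S_g$ for some $a\in\L'(P)$. Now $ag\in\L'(P)$, and $g=a^{-1}(ag)$ is defined via the object $P^a$ of $\L''$. So $g\in\L''$. Also $\L'\cap S\subseteq\L''$, and every object of $\L'|_P$ is an object of $\L''$.

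(c) We have $\N P^n=\N P$ by \ref{Normal}(c), and $g\mapsto ng$ maps $(\N P)(P^n)$ onto $(\N P)(P)$. So the sets of objects agree.

(d) We have $(PT)^f=P^fT$. Let $w=(g_1,\dots,g_r)$ be a word in $\N P$ defined via an object $X\leq PT$. The successive conjugates of $X$ lie in $PT\leq S_f$. Hence $(g_1^f,\dots,g_r^f)$ is a word in $\N P^f$, defined via $X^f$, with product $\Pi(w)^f$. The case $X=P$ shows that $c_f$ maps objects to objects. The inverse is $c_{f^{-1}}$.
\end{proof}

\section{$P$-subnormal sets}\label{Subnormal}

\textbf{From now on let $P\in\Delta$.}

\smallskip

If $A$ is $P$-subnormal with chain $\N_1,\dots,\N_k$, we set
$$T_A=A\cap S,\qquad \L_A=\L_k,\qquad \wh A=\N_k\cap\L_k.$$
Then $\L_A=\wh AP$ is a sublocality with Sylow subgroup $PT_A$, and we have $\wh A\unlhd\L_A$, $\wh A(P)=A$ and $\L_A(P)=AP=PA$. Every object of $\L_A$ contains $P^a$ for some $a\in A$, so $\wh A=\{a^{-1}b\colon a,b\in A\}$. Thus $\wh A$ and $\L_A$ do not depend on the chain.

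We use the following consequences freely. The set $A$ is closed under products defined via $P$. If $a,b\in A$ and $a^{-1}b\in\L(P)$, then $a^{-1}b\in A$. The group $P$ normalizes $T_A$, the group $N_{PT_A}(P)$ normalizes $A$, and $P^aT_A=PT_A$ for $a\in A$.

\begin{property}\label{Elem}
Let $A$ be $P$-subnormal in $\L$.
\begin{itemize}
\item[(a)] If $a\in A$, then $a^{-1}A=\wh A(P^a)$ is $P^a$-subnormal and meets $S$ in $T_A$.
\item[(b)] Let $\L'$ be a sublocality having $P$ as an object, and let $\M\unlhd\L'$. Then $A\cap\M$ is $P$-subnormal in $\L'$, with a chain consisting of subsets of $\M$.
\item[(c)] A subset of $A$ is $P$-subnormal in $\L$ if and only if it is $P$-subnormal in $\L_A$. In particular, $\L$ and $\L|_P$ have the same $P$-subnormal sets. Intersections of $P$-subnormal sets are $P$-subnormal.
\item[(d)] If $B$ is $P$-subnormal and $A\subseteq B$, then $B=A\,B(PT_A)$.
\item[(e)] If $f\in\L(PT_A)$, then $A^f$ is $P^f$-subnormal and meets $S$ in $T_A^f$.
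\end{itemize}
\end{property}

\begin{proof}
Let $\N_1,\dots,\N_k$ be a chain for $A$, and set $T=\N_1\cap S$. If $k>1$, then $A$ has a chain of length $k-1$ in $\L_1$, so we can use induction on $k$.

(a) By \ref{Restrict}(c), the same chain serves for $\N_k(P^a)=a^{-1}A$.

(b) Set $\M_1=\M\cap\N_1\unlhd\L'$. If $k=1$, then $A\cap\M=\M_1(P)$. Otherwise, $\L_1'=(\M_1P)|_P$ is a sublocality of $\L_1$ by \ref{Restrict}(b). Apply induction in $\L_1$ to $\M_1\cap\L_1'\unlhd\L_1'$, and put $\M_1$ in front of the resulting chain.

(c) If $B$ is $P$-subnormal in $\L$, then $A\cap B=\wh A\cap B$ is $P$-subnormal in $\L_A$ by (b). If $B\subseteq A$ is $P$-subnormal in $\L_A$, then by (b) it has a chain inside $\wh A$, which can be appended to the chain of $A$. All assertions follow; for $\L|_P$ take $A=\L(P)$.

(d) It suffices to write each $g\in\L(P)$ as $g=af$ with $a\in A$ and $f\in\L(PT_A)$, since $g\in B$ then forces $f=a^{-1}g\in B$. By \ref{Normal}(c),(d), we have $g=nf_1$ with $n\in\N_1(P)$ and $f_1\in\L(PT)$. This settles the case $k=1$. Otherwise, induction gives $n=af_2$ with $a\in A$ and $f_2\in\L_1(PT_A)$. As $(PT_A)^{f_2}\leq PT$, we may take $f=f_2f_1$.

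(e) For $a\in A$, the word $(f^{-1},a,f)$ is defined via $P^f$. For $k=1$ use \ref{Restrict}(d). Otherwise write $f=nf_1$ with $n\in\N_1(PT_A)$ and $f_1\in\L(PT)$. By induction, $A^n$ is $P^n$-subnormal in $\L_1=(\N_1P^n)|_{P^n}$ and meets $S$ in $T_A^n$. Applying the isomorphism $c_{f_1}$, we see that $A^f\subseteq\N_1(P^f)$ is $P^f$-subnormal in $(\N_1P^f)|_{P^f}$ and meets $S$ in $T_A^f$. Now use (c).
\end{proof}

The next lemma is modelled on a fact about groups; compare \cite[Lemma~2.4]{HeW}.

\begin{property}\label{Closure}
Suppose $\L=\L|_P$. Let $A$ be $P$-subnormal, with normal closure $\N$ in $\L$. Let $F$ be a subgroup of $N_\L(P)$ such that $F\subseteq\L(PT_A)$ and $A^y=A$ for all $y\in F$. If $\L(P)=F\N(P)$, then $A=\N(P)$. In particular, $A=\N(P)$ if $\L(P)=\N(P)P$.
\end{property}

\begin{proof}
Set $T=\N\cap S$ and $\L'=(\N P)|_P$. By hypothesis, every conjugate of $P$ has the form $P^n$ with $n\in\N(P)$. Hence $\N\subseteq\L'$, and every word in $\W(\N)\cap\D$ is defined in $\L'$. Let $\K$ be the normal closure of $A$ in $\L'$. Then $\K\subseteq\N$, so $\K$ is a partial subgroup of $\L$.

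Let $f\in N_\L(PT)$. By \ref{Restrict}(c),(d), the map $c_f$ is an automorphism of $\L'$. Write $f=yn$ with $y\in F$ and $n\in\N(P)$. As $y$ normalizes $PT_A$, we have $n\in\L(PT_A)$ and $A^f=A^n\subseteq\K$. Therefore $\K^f\subseteq\K$.

Now let $g\in\L$ and $x\in\K$ with $(g^{-1},x,g)\in\D$. Write $g=nf$ as in \ref{Normal}(d). Every conjugate of $P$ generates $PT$ together with $T$. So $PT\leq S_f$ and $f\in N_\L(PT)$. Since $S_g=S_{(n,f)}$, we have $(f^{-1},n^{-1},x,n,f)\in\D$, and $x^g=(x^n)^f\in\K$. Thus $\K\unlhd\L$, and so $\K=\N$.

By \ref{Elem}(b), $A$ has a chain in $\L'$ consisting of subsets of $\N$. Its first term contains $\K$, so it equals $\N$, and the next locality is again $\L'$. Hence all terms equal $\N$, and $A=\N(P)$. For the last assertion take $F=P$.
\end{proof}

\begin{property}\label{Up}
Let $A$ be $P$-subnormal and $P\leq R\leq S$. Then $A(R)$ is $R$-subnormal in each of the following cases:
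\begin{itemize}
\item[(a)] $R$ normalizes both $P$ and $A$;
\item[(b)] $R\leq PT_A$.
\end{itemize}
\end{property}

\begin{proof}
(a) We use induction on $|\L(P)|$, and may assume $\L=\L|_P$. Let $\N$ be the normal closure of $A$, and set $\L'=(\N R)|_P$. Then $\L'(P)=\N(P)R=R\N(P)$. If this is $\L(P)$, then $A=\N(P)$ by \ref{Closure}, and $A(R)=\N(R)$. Otherwise, \ref{Elem}(b) and induction show that $A(R)$ is $R$-subnormal in $\L'$, and hence in $\L'|_R=(\N R)|_R$. As $A(R)\subseteq\N(R)$, it is $R$-subnormal in $\L$ by \ref{Elem}(c).

(b) Part (a) applies to $R_1=N_R(P)$, and $A(R_1)\cap S=T_A$. Repeat this with $(R_1,A(R_1))$ in place of $(P,A)$ until $R$ is reached.
\end{proof}

\begin{property}\label{Two}
If $A$ and $B$ are $P$-subnormal, then $B\cap AS=(A\cap B)T_B$. Consequently, $AS\cap BS=(A\cap B)S$.
\end{property}

\begin{proof}
We use induction on the length $k$ of a chain for $A$. Let $\N$ be its first term, and let $b\in B\cap AS$. Then $b$ lies in $C=B\cap(\N S)|_P$, which is $P$-subnormal in $(\N S)|_P$. The $p'$-elements in the normalizers of objects of $\L_C$ lie in $\wh C$ and in $\N$, because $\L_C=\wh CP\subseteq\N S$. So \ref{Alperin} gives $\L_C=(\wh C\cap\N)(PT_C)$. Hence $b=b_1t$ with $b_1\in\wh C\cap\N$ and $t\in S$. As $S_{b_1}=S_b$, we have $b_1\in B\cap\N$, and then $t=b_1^{-1}b\in T_B$.

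If $k=1$, then $b_1\in A\cap B$. Otherwise, write $b_1=as$ with $a\in A$ and $s\in S$. Then $s=a^{-1}b_1\in\N\cap S$. So induction, applied to $A$ and $B\cap\N$ in $(\N P)|_P$, gives $b_1\in(A\cap B)T_B$. This proves one inclusion, and the other is clear.
\end{proof}

\begin{property}\label{Relative}
Let $A$ and $B$ be $P$-subnormal, and let $\N\unlhd\L$ with $A\cap\N\subseteq B\subseteq\N$. Then $B=(A\cap\N)\,B(PT_A)$.
\end{property}

\begin{proof}
Set $Q=PT_A$ and $\L'=(\N Q)|_P$. The set $A\cap\L'$ is $P$-subnormal in $\L'$ and meets $S$ in $T_A$. Let $b\in B\subseteq\L'(P)$. By \ref{Elem}(d), $b=af$ with $a\in A\cap\L'$ and $f\in\L(Q)$. Since $a\in\N(P)S$, \ref{Two} gives $a=a_1t$ with $a_1\in A\cap\N$ and $t\in T_A$. Then $b=a_1(tf)$, where $tf=a_1^{-1}b\in B(Q)$.
\end{proof}

\begin{property}\label{Core}
Let $A$ be $P$-subnormal and $P\leq Q\leq S$. Then there is a $Q$-subnormal set $C\subseteq A$ with $A(Q)\subseteq CS$.
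\end{property}

\begin{proof}
By passing along a subnormal series from $P$ to $Q$, we may assume $P\unlhd Q$. By \ref{Elem}(c),(e), the set $A_0=\bigcap_{x\in Q}A^x$ is $P$-subnormal. So $C=A_0(Q)$ is $Q$-subnormal by \ref{Up}(a). If $a\in A(Q)$ and $x\in Q$, then $a=x^{-1}a\,x^a\in A^xS$. Hence $a\in A_0S$ by \ref{Two}, and so $a\in CS$.
\end{proof}

\begin{property}\label{Perfect}
Let $A$ be a $p$-perfect $P$-subnormal set.
\begin{itemize}
\item[(a)] If $B$ is $P$-subnormal and $A\subseteq BS$, then $A\subseteq B$.
\item[(b)] For $a\in A$, the $P^a$-subnormal set $a^{-1}A$ is $p$-perfect.
\end{itemize}
\end{property}

\begin{proof}
In (a) we have $A\subseteq(A\cap B)S$ by \ref{Two}, so $A\cap B=A$. For (b), let $B$ be $P^a$-subnormal with $B\subseteq a^{-1}A\subseteq BS$. Write $a^{-1}=bt$ with $b\in B$ and $t\in S$. Then $t\in T_A$. By \ref{Elem}(a),(e), the set $B'=(b^{-1}B)^t=aBt$ is $P$-subnormal, and $B'\subseteq A\subseteq B'S$. Hence $B'=A$, and $B=a^{-1}A$ by counting.
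\end{proof}

\section{Descending to a smaller object}\label{Lifting}

\textbf{In this section let $A$ be $P$-subnormal in $\L$, and set $Q=PT_A$.}

\smallskip

By \ref{Elem}(d), a $P$-subnormal set $M\supseteq A$ is determined by the $Q$-subnormal set $M(Q)$. We show that every $Q$-subnormal set containing $A(Q)$ arises in this way.

\begin{property}\label{Extend}
Suppose $\L=\L|_P$ and $A(Q)=\K(Q)$ for some $\K\unlhd\L|_Q$. Then $A=\M(P)$ for some $\M\unlhd\L$.
\end{property}

\begin{proof}
Set $T=T_A=\K\cap S$. Call $X\in\Delta$ \emph{good} if $XT$ is an object of $\L|_Q$ and there is an $X$-subnormal set $A_X$ with $A_X(XT)=\K(XT)$. Then $A_X\cap S=T$. The set $A_X$ is unique: if $I$ is the intersection of two candidates, then both equal $I\,\K(XT)$ by \ref{Elem}(d). The object $P$ is good, with $A_P=A$. For a good object $X$ we claim:
\begin{itemize}
\item[(1)] If $a\in A_X$, then $X^a$ is good and $A_{X^a}=a^{-1}A_X$.
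\item[(2)] If $f\in\L(XT)$, then $X^f$ is good and $A_{X^f}=(A_X)^f$.
\item[(3)] If $X\leq Y\leq S$, then $Y$ is good and $A_Y=A_X(Y)$.
\end{itemize}
Claim (1) follows from \ref{Elem}(a), as $X^aT=XT$. In (2) we have $f\in\L|_Q$, so $(XT)^f=X^fT$. The condition on $A_X$ says that $A_X\cap N_\L(XT)=N_\K(XT)$. By \ref{Basic}(b), conjugation by $f$ turns this into the corresponding condition on $(A_X)^f$, and so (2) follows from \ref{Elem}(e). For (3) we may assume $X\unlhd Y$. Then $Y$ normalizes $A_X$ by (2), and \ref{Up}(a) applies.

By \ref{Elem}(d), $\L(P)=A\,\L(Q)$. So all conjugates of $P$ are good by (1) and (2), and then all objects are good by (3). Let $\M$ be the union of the sets $A_X$. If $m\in A_Y$ and $X\leq S_m$ with $X,Y\in\Delta$, then (3) gives $m\in A_Y(S_m)=A_{S_m}\subseteq A_X$. Hence $\M(X)=A_X$ for every $X\in\Delta$. By (1), it follows that $\M$ is closed under inversion and products.

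Let $m\in\M$ and $g\in\L$ with $(g^{-1},m,g)\in\D$. Set $Y=S_g$. There is an object $X\leq S_m$ such that $X$ and $X^m$ lie in $Y$. By \ref{Elem}(d), $g=af$ with $a\in A_Y$ and $f\in\L(YT)$. Then $m^a\in\M(X^a)=A_{X^a}$ and $X^aT\leq YT$. So $m^g=(m^a)^f\in\M$ by (2). Thus $\M\unlhd\L$.
\end{proof}

\begin{property}\label{LiftNormal}
Suppose $\L=\L|_P$, and let $\K\unlhd\L|_Q$ with $A(Q)\subseteq\K$. Then there is $\M\unlhd\L$ with $A\subseteq\M$ and $\M(Q)=\K(Q)$.
\end{property}

\begin{proof}
We use induction on the length $k$ of a chain for $A$. Let $\N$ be its first term, and set $T=\N\cap S$.

Suppose $k=1$, so $Q=PT$. By \ref{Normal}(c),(d), every object of $\L$ containing $T$ contains $Q^f$ for some $f\in\L(Q)$. Hence $\L|_Q=N_\L(T)$ as partial groups. Every element of $N_\N(T)$ lies in $N_\N(Q^f)=A(Q)^f$ for some such $f$, so $N_\N(T)\subseteq\K$. By \ref{Normal}(e), $\M=\N\K$ is normal in $\L$. The Dedekind Lemma \cite[2.1]{He15} gives $\M\cap N_\L(T)=N_\N(T)\K=\K$, as required.

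Suppose $k>1$. Set $\L_1=(\N P)|_P$ and $\K_1=\K\cap\N\unlhd\L|_Q$. Apply induction in $\L_1$ to the intersection of $\K_1$ with $\L_1|_Q$. This gives $\M_1\unlhd\L_1$ with $A\subseteq\M_1$ and $\M_1(Q)=\K_1(Q)$. The set $B=(\M_1\cap\N)(P)$ is $P$-subnormal in $\L$, contains $A$, and satisfies $B(Q)=\K_1(Q)$.

Set $R=PT_B\geq Q$. Then $B(R)=\K_1(R)$, so by \ref{Extend} the set $B$ has a chain of length one in $\L$. The case $k=1$, applied to $B$ and $\K\cap\L|_R$, gives $\M\unlhd\L$ with $B\subseteq\M$ and $\M(R)=\K(R)$. The $Q$-subnormal sets $\M(Q)$ and $\K(Q)$ contain $B(Q)$. By \ref{Elem}(d), both equal $B(Q)\,\K(R)$.
\end{proof}

\begin{property}\label{Lift}
Let $P\leq R\leq Q$, and let $K$ be an $R$-subnormal set containing $A(R)$. Then there is a $P$-subnormal set $M$ with $A\subseteq M$ and $M(R)=K$.
\end{property}

\begin{proof}
Suppose first that $R=Q$. We may assume $\L=\L|_P$, and use induction on the length of a chain for $K$ in $\L|_Q$. Let $\K$ be its first term, and choose $\M$ as in \ref{LiftNormal}. If the length is one, take $M=\M(P)$. Otherwise set $\L'=(\M P)|_P$. Then $\L'(Q)=\M(Q)P=\K(Q)Q$, so $\L'|_Q=(\K Q)|_Q$ by \ref{Restrict}(b). By induction there is a $P$-subnormal set $M\supseteq A$ of $\L'$ with $M(Q)=K$. As $M=AK\subseteq\M(P)$, it is $P$-subnormal in $\L$ by \ref{Elem}(c).

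In general, $K(Q)$ is $Q$-subnormal by \ref{Up}(b). So we find a $P$-subnormal set $M\supseteq A$ with $M(Q)=K(Q)$. By \ref{Up}(b), $A(R)$ and $M(R)$ are $R$-subnormal. Hence \ref{Elem}(d) gives $M(R)=A(R)\,M(Q)=A(R)\,K(Q)=K$.
\end{proof}

\section{Proof of Theorem~\ref{Join}}

Call a family $A_1,\dots,A_l$ of $P$-subnormal sets \emph{joinable} if $\<A_1,\dots,A_l\>_P$ is $P$-subnormal and meets $S$ in $\<T_{A_1},\dots,T_{A_l}\>$. If all pairs are joinable, then so are all finite families.

\begin{proof}[Proof of Theorem~\ref{Join}(a)]
We use induction on $|\L(P)|/|P|$, and may assume $\L=\L|_P$. By induction and \ref{Elem}(c):
\begin{equation}\label{Small}
\text{A family inside a $P$-subnormal set $M$ with $MP\neq\L(P)$ is joinable.}
\end{equation}

\emph{Step 1: A pair $A,B$ with $T_A\not\leq P$ is joinable.} Set $F=N_{T_A}(P)$ and $R=PF=N_{PT_A}(P)$. Then $R>P$. Let $\N$ be the normal closure of $B$. The sets $A\cap\N$ and $B^x$, for $x\in F$, are $P$-subnormal and lie in $\N(P)$. They form a joinable family. This follows from \eqref{Small} unless $\N(P)P=\L(P)$, and in that case it is trivial, as $B=\N(P)$ by \ref{Closure}. So
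$$B^*=\<A\cap\N,\ B^x\colon x\in F\>_P$$
is $P$-subnormal, with $T_B\leq T_{B^*}\leq\<T_A,T_B\>$. It is normalized by $R$. It lies in $J=\<A,B\>_P$, since $(x^{-1},b,x)$ is defined via $P$ for $x\in F$ and $b\in B$.

By \ref{Up}, $A(R)$ and $B^*(R)$ are $R$-subnormal. By induction, $K=\<A(R),B^*(R)\>_R$ is $R$-subnormal with $T_K=\<T_A,T_B\>$. Clearly $K\subseteq J$. By \ref{Lift}, there is a $P$-subnormal set $M\supseteq A$ with $M(R)=K$. Since $R\leq PT_A$, \ref{Elem}(d) and \ref{Relative} give
$$M=A\,M(PT_A)\subseteq J\quad\text{and}\quad B\subseteq B^*=(A\cap\N)\,B^*(PT_A)\subseteq M.$$
Hence $J=M$ and $J\cap S=T_K$. This completes Step~1.

\smallskip

By symmetry, we may now assume that $T_A,T_B\leq P$. Then $A$ and $B$ are subgroups of $N_\L(P)$. Let $\N$ and $\N'$ be their respective normal closures in $\L$.

\smallskip

\emph{Step 2: The case that $\N\cap S$ and $\N'\cap S$ lie in $P$.} By (I) and (II), $\K=\N\N'$ is a partial normal subgroup with $\K\cap S\leq P$. So $G=(\K P)|_P$ has $P$ as its only object, and is a finite group with normal Sylow subgroup $P$. Its $P$-subnormal sets are the subnormal subgroups normalized by $P$; for such a subgroup, the successive normal closures form a chain. By the results of Wielandt and Meierfrankenfeld quoted in the introduction, $A,B$ is joinable in $G$. By \ref{Elem}(c), it is joinable in $\L$.

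\smallskip

\emph{Step 3: The remaining case.} By symmetry, assume $\N\cap S\not\leq P$. By Step~1, $M=\<\N(P),B\>_P$ is $P$-subnormal. It contains $A$ and $B$, so by \eqref{Small} it suffices to show that $MP\neq\L(P)$. Suppose otherwise, and let $F$ be the group $PB$. In the quotient by $\N$, the image of $MP$ lies in the group $\ov F$. Hence $\L(P)=F\N(P)$.

As $T_A\leq P$, we have $A\neq\N(P)$, and so $\N(P)P\neq\L(P)$ by \ref{Closure}. By \eqref{Small}, the sets $A^b$ with $b\in B$ are joinable. Thus $A^*=\<A^b\colon b\in B\>_P$ is $P$-subnormal and $T_{A^*}\leq P$. It is normalized by $F$, and its normal closure is $\N$. Now \ref{Closure} gives $A^*=\N(P)$, contrary to $\N\cap S\not\leq P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Join}(b)]
By (a), we have to show that $\<T_A,T_B\>\subseteq T_AT_B$. We use induction on $|\L(P)|$, and may assume $\L=\L|_P$. Let $\N$ be the normal closure of $A$. If $A=\N(P)$, then $T_A\unlhd S$ and we are done. Otherwise $\N(P)P\neq\L(P)$ by \ref{Closure}. By \ref{Elem}(c), $A$ is also $p$-perfect in $(\N P)|_P$. So by induction, $K=\<A,B\cap\N\>_P$ satisfies $T_K=T_A(T_B\cap\N)$.

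Set $Q=PT_B$. By \ref{Core}, there is a $Q$-subnormal set $C\subseteq K$ with $K(Q)\subseteq CS$. By (a) and \ref{Up}(b), $\<C,B(Q)\>_Q$ is $Q$-subnormal. It meets $S$ in $T_CT_B$, because $Q$ normalizes $T_C$. By \ref{Lift}, it equals $M(Q)$ for a $P$-subnormal set $M\supseteq B$. Now \ref{Relative} gives
$$A\subseteq K=(B\cap\N)\,K(Q)\subseteq MS.$$
Hence $A\subseteq M$ by \ref{Perfect}(a), and $\<T_A,T_B\>\leq T_M=T_CT_B\subseteq T_KT_B=T_AT_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Join}(c)]
Set $T=\N\cap S$, and use bars for the quotient by $\N$. Let $\M_1,\dots,\M_k$ be a chain for $B$. We claim that $\ov{\M_1},\dots,\ov{\M_k}$ is a chain for $\ov B$ at the object $\ov P$.

By (I), (II) and \ref{Normal}(b), $\ov{\M_1}$ is normal in $\ov\L$, has full preimage $\M_1\N$, and meets $\ov S$ in $\ov{\M_1\cap S}$. Let $X\in\Delta$. Every element of $\ov{\M_1}(\ov X)$ has a preimage in $(\M_1\N)(X)$, and hence by (III) one in $\M_1(X)$. This proves the claim for $k=1$. Lifting words letter by letter, we also see that the induced homomorphism $(\M_1P)|_P\to(\ov{\M_1}\,\ov P)|_{\ov P}$ is surjective on objects and on defined words. By Chermak's First Isomorphism Theorem \cite[Section~4]{Ch22}, such a homomorphism is a quotient map followed by an isomorphism. So the claim follows by induction on $k$.

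Let $J'$ be the preimage of $\ov B$ in $\L(P)$. Taking successive preimages of the $\ov{\M_i}$ gives a chain of length $k$ for $J'$. Moreover, $J'$ is the set of products described in (c), and it contains $A$ and $B$. So $J\subseteq J'$. Conversely, let $g\in J'$, and choose $b\in B$ with $\ov g=\ov b$. By (a) and \ref{Elem}(d), $g=af$ and $b=a'f'$ with $a,a'\in A$, $f\in\L(PT)$ and $f'\in J(PT)$. As $\ov f=\ov{f'}$, we have $(PT)^f=(PT)^{f'}$ and $ff'^{-1}\in\N(P)=A$. Hence $g=a(ff'^{-1})f'\in J$.
\end{proof}

\section{Proofs of Theorems~\ref{Link} and~\ref{Main}}

\begin{property}\label{Step}
Let $\K$ be a partial subgroup of $\L$ and $\H\unlhd\K$. Suppose $B\subseteq\K$ is $P$-subnormal in $\L$ with $\K(P)\subseteq BS$. Then there is a $P$-subnormal set $A\subseteq\H$ with $\H(P)\subseteq AS$.
\end{property}

\begin{proof}
Set $U=\K\cap S$, $R=PT_B$ and $\E=\L_B\cap\H S$. We have $\wh B\subseteq\K$, and $U$ normalizes $\H$. Let $g\in\E$ and $x\in R$. Every object of $\L_B$ generates $R$ together with $T_B$. So $x=ty$ with $t\in T_B\leq U$ and $y\in S_g$, and then $xg=tg\,y^g\in\H S$. Thus $\E$ is closed under multiplication by $R$ on both sides.

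As $\L_B=\wh BR$, each $g\in\E$ has the form $g=nx$ with $n\in\wh B\cap\E$ and $x\in R$. Here $n=hu$ with $h\in\H$ and $u=h^{-1}n\in U$. It follows that $n^{-1}=u^{-1}h^{-1}\in\E$, and so $g^{-1}\in\E$. Let also $g'\in\E$ be such that $gg'$ is defined in $\L_B$. Then $u(xg')=h's$ with $h'\in\H$ and $s\in S$, and $gg'=(hh')s\in\E$. So $\E$ is a partial subgroup of $\L_B$ containing $R$, and hence a locality.

Set $\cC=\bigcap_{x\in R}(\H\cap\wh B)^x$. This partial subgroup of $\L_B$ is normal in $\wh B$ and normalized by $R$, so $\cC\unlhd\L_B$. Let $X$ be an object of $\E$, and let $e$ be a $p'$-element of $N_\E(X)$. Then $e\in\wh B$ by \ref{Alperin}, so $e=hu$ with $h\in\H$ and $u\in U$. Since $U$ normalizes $\H$, a calculation via $X$ shows inductively that $e^j\in\H u^j$ for all $j\geq 1$. For $j=|U|$ we get $\<e\>=\<e^j\>\subseteq\H$. The same applies to the $R$-conjugates of $e$, so $e\in\cC$. Hence $\E=\cC R$ by \ref{Alperin}.

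The set $A=\cC(P)\subseteq B\cap\H$ is $P$-subnormal in $\L$ by \ref{Elem}(c). If $h\in\H(P)$, then $h=bs$ with $b\in B$ and $s\in S$. Now $b\in\E=\cC R$, and so $h\in AS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Link}]
Start with $\K=\L$ and $B=\L(P)$, and apply \ref{Step} along a subnormal series. This gives a $P$-subnormal set $A\subseteq\H$ with $\H(P)\subseteq AS$. If $A$ is chosen minimal, then it is $p$-perfect. If $h=as\in\H(P)$ with $a\in A$ and $s\in S$, then $s=a^{-1}h\in\H\cap S$. So $\H(P)=A(\H\cap S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Set $T_i=\H_i\cap S$. Clearly $T_1\cdots T_l\subseteq(\H_1\cdots\H_l)\cap S$. Let $w=(h_1,\dots,h_l)\in\D$ with $h_i\in\H_i$. Set $P=S_w$ and $g_i=h_1\cdots h_i$. We show by induction on $i$ that there are a $p$-perfect $P$-subnormal set $A_i$ and an element $u_i\in S$ with
\begin{equation}\label{Claim}
g_i\in A_iu_i\qquad\text{and}\qquad T_{A_i}u_i\subseteq T_1\cdots T_i.
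\end{equation}
For $i=0$, take $A_0=\{\One\}$ and $u_0=\One$.

Let $i\geq 1$. Write $A=A_{i-1}$, $u=u_{i-1}$ and $g_{i-1}=au$ with $a\in A$. The partial subgroup $\H=u\H_iu^{-1}$ is subnormal, and $uh_iu^{-1}\in\H(P^a)$. By Theorem~\ref{Link}, there is a $p$-perfect $P^a$-subnormal set $B\subseteq\H$ such that
$$uh_iu^{-1}=bt\quad\text{with } b\in B\text{ and }t\in\H\cap S=uT_iu^{-1}.$$
By \ref{Perfect}(b), the $P^a$-subnormal set $a^{-1}A$ is $p$-perfect as well. By Theorem~\ref{Join}(a),(b), the set $J=\<a^{-1}A,B\>_{P^a}$ is $P^a$-subnormal with $T_J=T_AT_B$. It is $p$-perfect, since by \ref{Perfect}(a) any $P^a$-subnormal set $C$ with $J\subseteq CS$ contains both $a^{-1}A$ and $B$.

As $a^{-1}\in J$, \ref{Elem}(a) and \ref{Perfect}(b) show that $A_i=aJ$ is a $p$-perfect $P$-subnormal set with $T_{A_i}=T_AT_B$. Set $u_i=tu$. Then $g_i=auh_i=(ab)tu\in A_iu_i$, and
$$T_{A_i}u_i=T_A(T_Bt)u\subseteq T_A\,u\,T_i\subseteq T_1\cdots T_i.$$
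This proves \eqref{Claim}.

Finally, suppose $\Pi(w)=g_l\in S$. Then $g_lu_l^{-1}\in A_l\cap S$, and so $g_l\in T_1\cdots T_l$.
\end{proof}

\end{document}
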